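# An elementary proof of localization for Gevrey potentials over the shift and the skew-shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Klein's theorem on Schrödinger operators with large non-flat Gevrey potentials over the two-frequency shift or the skew-shift. The theorem asserts positivity and weak Hölder continuity of the Lyapunov exponent, and Anderson localization. Our proof uses no subharmonic functions, BMO estimates, avalanche principle or semi-algebraic geometry. It includes the elimination of double resonances.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. For vectors, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the corresponding distance to the integer lattice. We consider two maps $T=T_\omega$ of $\mathbb T^2$, with frequency $\omega\in\mathbb T^p$.

* **The shift** ($p=2$) is $Tx=x+\omega$. Fix $A>2$. Then $\omega\in DC_\kappa$ means that $\|q\cdot\omega\|>\kappa(|q_1|+|q_2|)^{-A}$ for all $q\in\mathbb Z^2\setminus\{0\}$.
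* **The skew-shift** ($p=1$) is $Tx=(x_1+x_2,x_2+\omega)$, so that
$$T^kx=\big(x_1+kx_2+\tfrac{k(k-1)}2\omega,\ x_2+k\omega\big),\qquad k\in\mathbb Z.$$
Here $\omega\in DC_\kappa$ means that $\|q\omega\|>\kappa/(|q|\log^2(1+|q|))$ for all integers $q\ne0$. In this case we put $A=2$.

Let $v:\mathbb T^2\to\mathbb R$ be *Gevrey* of order $s\ge1$, that is, $\|\partial^\beta v\|_\infty\le C^{1+\beta_1+\beta_2}(\beta!)^s$ for all $\beta$. Assume that $v$ is *non-flat*: at each point, some derivative of positive order is nonzero. Define
$$(H_\omega(x)\psi)(j)=-\psi(j+1)-\psi(j-1)+\lambda v(T^jx)\psi(j)\quad\text{on }\ell^2(\mathbb Z),$$
$$M_N(x)=\prod_{j=N}^1\begin{pmatrix}\lambda v(T^jx)-E&-1\\1&0\end{pmatrix},\qquad L(E)=\lim_{N\to\infty}\frac1N\int\log\|M_N(x)\|\,dx.$$
*Anderson localization* means pure point spectrum with exponentially decaying eigenfunctions.

**Theorem.** Let $\kappa>0$ and $\tau=1/(60A)$. There is $\lambda_0=\lambda_0(v,\kappa,A)$ such that the following hold for $|\lambda|\ge\lambda_0$.

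**(a)** If $\omega\in DC_\kappa$, then $L(E)\ge0.95\log|\lambda|$ for all $E\in\mathbb R$.

**(b)** For every compact interval $\mathcal E$ there is $C=C(\mathcal E,\lambda,v,\kappa,A)$ such that, for $\omega\in DC_\kappa$ and distinct $E,E'\in\mathcal E$,
$$|L(E)-L(E')|\le C\exp\big(-\big|\log|E-E'|\big|^{\tau/2}\big).$$

**(c)** For either map and every $x\in\mathbb T^2$, the operator $H_\omega(x)$ satisfies Anderson localization for almost every $\omega\in DC_\kappa$.

**(d)** For the skew-shift, Anderson localization holds for all $(\omega,x)\in\mathbb T^3$ outside a set of measure less than $\kappa$.

This contains all of Klein's theorem [K2, Theorem 1.1], which has $1/4$ in (a) and states (c) only for the shift. As there, $A$ is regarded as fixed, and the exponent in (b) is independent of $v,s,\kappa,\lambda$.

### Previous work

For analytic $v$, these results are due to Bourgain and Goldstein [BG], Goldstein and Schlag [GS1], and Bourgain, Goldstein and Schlag [BGS]; see also [B]. Klein extended them to Gevrey potentials in one variable [K1] and then in two [K2]. For the elimination of double resonances, [K2] refers to the semi-algebraic arguments of [BG, BGS, B].

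I know of no later proof of the full theorem that dispenses with this machinery. Powell [P] obtains Gevrey large deviation estimates without induction on scales, but only for shifts with $s$ close to $1$, and starting from the analytic large deviation theorem. Wang, Peng and Piao [WPP] prove positivity and continuity for analytic potentials over vector skew-shifts, using BMO estimates and the avalanche principle. Shi and Wen [SW] prove localization at all couplings for $\tan\pi(\theta+n^2\alpha)$, using the special structure of the tangent.

### What is new

The contribution is the proof. Three elementary arguments replace the earlier tools.

1. **One estimate on logarithmic derivatives of trigonometric polynomials** (Lemma 1). It replaces the Riesz representation, the BMO and John–Nirenberg estimates, and the implicit function argument for the Łojasiewicz inequality in [K2].
2. **The identity $\det M_N=1$** (Section 4). Written in terms of Dirichlet determinants, it telescopes. This replaces the avalanche principle.
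3. **A count of grid cells** (Lemma 5). It replaces the semi-algebraic elimination lemmas for both maps.

Several ideas are borrowed. Truncating the Fourier series at each scale comes from [K1, K2]. Upgrading a weak deviation estimate to a strong one within an induction comes from [BGS]; induction over all integer scales also appears in [WPP]. Deviation estimates for determinants, and the use of resultants, appear in [GS2]. The outline of Section 6 is that of [BG]. The one-variable step in Lemma 1 is a crude form of classical estimates of Boole and Macintyre–Fuchs. We use that lemma in the roles usually played by Remez–Cartan inequalities and by Wongkew's bound for neighbourhoods of algebraic sets.

### Standard facts used

* **Bernstein's inequality.** A trigonometric polynomial $P$ of degree at most $D$ in each variable satisfies $\|\partial_iP\|_\infty\le2\pi D\|P\|_\infty$.
* **The Schnol–Simon theorem** [CFKS]. For a bounded potential on $\mathbb Z$ and spectrally almost every $E$, the equation $H\psi=E\psi$ has a nonzero solution with $|\psi(j)|\le C_\psi(1+|j|)$.
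* **Fourier decay.** Repeated integration by parts gives $|\hat v(q)|\le Ce^{-c|q|^{1/s}}$. Hence the truncation $v^{[D]}=\sum_{|q|\le D}\hat v(q)e(q\cdot x)$ satisfies
$$\|v-v^{[D]}\|_{C^m}\le C_me^{-cD^{1/s}}.\tag{1}$$

Unless stated otherwise, constants $C,c>0$ depend only on $v,\kappa,A$, and $s$ is considered part of the data of $v$.

## 2. A lemma on trigonometric polynomials

Let $P$ be a trigonometric polynomial on $\mathbb T^d$, $d\le4$, of degree at most $D\ge1$ in each variable. Call $x$ **$R$-regular** for $P$ if
$$|\partial^\beta P(x)|\le R^{\beta_1+\dots+\beta_d}|P(x)|\quad\text{for every multi-index }\beta.$$
At such a point, Taylor's series gives
$$|P(x+h)-P(x)|\le\big(e^{dR|h|}-1\big)|P(x)|.\tag{2}$$

**Lemma 1.** The points that are not $R$-regular have measure at most $CD^{d+2}/R$, with $C$ absolute.

*Proof.* We may assume that $D$ is an integer and $R\ge40D^2$. A nonzero trigonometric polynomial of degree at most $D$ in one variable factors as $g(t)=a\,e(-Dt)\prod_j(e(t)-z_j)$, with at most $2D$ factors. Thus
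$$|g'/g|\le2\pi D+2\pi\sum_j|e(t)-z_j|^{-1}.$$
So $|g'(t)|>R|g(t)|$ forces $|e(t)-z_j|\le8\pi D/R$ for some $j$. Therefore $\operatorname{mes}\{|g'|>R|g|\}\le CD^2/R$. This bound also holds for $g\equiv0$.

By Fubini's theorem, outside a set of measure $CD^{d+2}/R$ we have $|\partial_i\partial^\beta P|\le R|\partial^\beta P|$ for all $i$ and all $\beta\in\{0,\dots,2D\}^d$. Chaining these inequalities gives the required bound for such $\beta$.

For the remaining $\beta$, use induction on the order. Suppose $\beta_i>2D$. The identity
$$\prod_{|l|\le D}(\partial_i-2\pi\sqrt{-1}\,l)\,P=0$$
expresses $\partial^\beta P$ as a combination of the derivatives in which $\beta_i$ is lowered by $j=1,\dots,2D+1$. The $j$th coefficient has modulus at most $\binom{2D+1}j(2\pi D)^j\le(R/2)^j$. Since $\sum_{j\ge1}2^{-j}=1$, the bound follows. ∎

## 3. Dirichlet determinants

In Sections 3 and 4, fix $\omega\in DC_\kappa$ and $E\in\mathbb R$. Put
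$$\mu=2\max\{|\lambda|(1+\|v\|_\infty),\,|E|\},\qquad S=\log\mu.$$
By choosing $\lambda_0$ large, we may assume that $S$ exceeds any given constant, uniformly in $E$. We do so without further comment. Note that $|\lambda v-E|\le\mu-2$.

Let $F_n(V)$ be the determinant of the tridiagonal matrix with diagonal $V_1,\dots,V_n$ and off-diagonal entries $-1$. Then $F_n=V_nF_{n-1}-F_{n-2}$, with $F_0=1$ and $F_{-1}=0$. Also, $\partial F_n/\partial V_j$ is a product of two such determinants of total size $n-1$. Hence, if all $|V_j|,|V_j'|\le\mu-1$,
$$|F_n(V)|\le\mu^n,\qquad|F_n(V)-F_n(V')|\le n\mu^{n-1}\max_j|V_j-V_j'|.\tag{3}$$

Let $f_n(x)=f_n(x,E)$ be this determinant for $V_j=\lambda v(T^jx)-E$. The recursion gives
$$M_n(x)=\begin{pmatrix}f_n(x)&-f_{n-1}(Tx)\\f_{n-1}(x)&-f_{n-2}(Tx)\end{pmatrix}.\tag{4}$$
Define
$$u_n=\log\max(1,|f_n|),\qquad\ell_n=\int u_n,\qquad B_n=\{x:|f_n(x)|<\mu^{0.9n}\}.$$
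By (3), $0\le u_n\le nS$.

Let $v_n=v^{[n^{3s}]}$, and let $P_n(\omega,x,E)$ be $f_n$ with $v$ replaced by $v_n$. For $n\ge S$, this is a trigonometric polynomial in $(\omega,x)$ of degree at most
$$D_n=n^{3s+3}.$$
For such $n$ we have $\mu\le e^n$, so (1) and (3) give
$$|\lambda|\,\|v-v_n\|_\infty\le\mu^{-3n},\qquad|f_n-P_n|\le e^{-n}.\tag{5}$$

**Lemma 2 (initial scales).** There is $b=b(v)>0$ such that $\operatorname{mes}B_n\le n\mu^{-b}$ for all $n\ge1$. Moreover, $\ell_1\ge0.98S$.

*Proof.* By compactness there are $m$ and $c_0>0$ such that, at every point, some derivative of $v$ of order between $1$ and $m$ has modulus at least $c_0$.

Let $a\in\mathbb R$ and let $t>0$ be small. Put $D=|\log t|^{2s}$ and $R=t^{-1/(2m)}$. By (1), $\|v-v^{[D]}\|_{C^m}\le t$. Suppose that $|v(x)-a|\le t$ and that $x$ is $R$-regular for $v^{[D]}-a$. Then all the derivatives just mentioned have modulus at most $t+2tR^m<c_0$ at $x$, which is impossible. So Lemma 1 gives, uniformly in $a$,
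$$\operatorname{mes}\{|v-a|\le t\}\le CD^4/R\le t^{1/(3m)}.$$

Let $Y=\{|\lambda v-E|<2\mu^{0.99}\}$. If $|E|\ge2|\lambda|(1+\|v\|_\infty)$, then $|\lambda v-E|\ge\mu/4$ and $Y$ is empty. Otherwise $\mu\le C|\lambda|$, and $Y\subset\{|v-E/\lambda|\le C\mu^{-0.01}\}$. In both cases $\operatorname{mes}Y\le\mu^{-b}$ with $b=1/(400m)$. This gives $\ell_1\ge0.98S$.

If $Tx,\dots,T^nx\notin Y$, the recursion gives $|f_j(x)|\ge\mu^{0.99}|f_{j-1}(x)|$ successively for $j=1,\dots,n$. Hence $x\notin B_n$. ∎

**Lemma 3 (orbit averages).** Let $C_1=12s+15$. If $n\ge S$ and $1\le N\le e^n$, then for every $x$,
$$\Big|\sum_{j=0}^{N-1}u_n(T^jx)-N\ell_n\Big|\le n^{C_1}N^{1-4\tau}.$$

*Proof.* We first show that, for $q\in\mathbb Z^2\setminus\{0\}$,
$$\Big|\sum_{j=0}^{N-1}e(q\cdot T^jx)\Big|\le C|q|^AN^{2/3}.\tag{6}$$
For the shift, and for the skew-shift with $q_1=0$, the sum is geometric and is bounded by $C|q|^A$. In the remaining case we use Weyl differencing. Expanding the squared modulus bounds it by
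$$N+\sum_{h=1}^{N-1}\|hq_1\omega\|^{-1}.$$
The points $hq_1\omega$, $0\le h<N$, are $c(N|q|)^{-5/4}$-separated in $\mathbb T$. So this expression is at most $C(N|q|)^{5/4}\log(2N)$, which proves (6).

Let $u=\log\max(1,|P_n|)$, so that $0\le u\le2n^2$. Put $r=N^{-8\tau}/100$. Let $u^+(x)$ and $u^-(x)$ be the maximum and minimum of $u$ within distance $r$ of $x$. By (2), $u^+-u^-\le C\sqrt r$ at every $r^{-1/2}$-regular point of $P_n$. Lemma 1 therefore gives
$$\int(u^+-u^-)\le Cn^2D_n^4\sqrt r.$$

Fix a smooth probability density $\chi$ on $\mathbb R^2$ supported in $|h|\le1$, and put
$$\varphi^\pm(x)=\int u^\pm(x-rh)\chi(h)\,dh.$$
Then $\varphi^-\le u\le\varphi^+$ and $\int\varphi^\pm=\int u^\pm$. Since $\hat\chi$ decays rapidly,
$$\sum_q|q|^A|\widehat{\varphi^\pm}(q)|\le2n^2\sum_q|q|^A|\hat\chi(rq)|\le Cn^2r^{-A-2}.$$
Applying (6) to the Fourier series of $\varphi^\pm$, we get
$$\Big|\sum_{j=0}^{N-1}u(T^jx)-N\int u\Big|\le Cn^2\big(D_n^4N\sqrt r+N^{2/3}r^{-A-2}\big)\le Cn^{C_1-1}N^{1-4\tau}.$$
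The last step uses $(8A+20)\tau\le1/3$. By (5), replacing $u$ by $u_n$ costs at most $2Ne^{-n}\le2$. ∎

## 4. The induction, and proofs of (a) and (b)

By (4), the identity $\det M_{n+1}=1$ reads
$$f_{n+1}(x)f_{n-1}(Tx)=f_n(x)f_n(Tx)-1,\qquad n\ge1.\tag{7}$$
Put
$$g_n=u_{n+1}-u_n,\qquad\Delta_n=\int g_n=\ell_{n+1}-\ell_n,\qquad w_n=g_n-g_{n-1}\circ T.$$
Everywhere we have $|w_n|\le2nS$.

Suppose that $x,Tx\notin B_n$. Then the right side of (7) has modulus at least $\mu^{1.8n}/2$. By (3), and since $f_0=1$, both factors on the left have modulus at least $1$. Taking logarithms in (7) gives
$$|w_n(x)|=\left|\log\Big|1-\frac1{f_n(x)f_n(Tx)}\Big|\right|\le\mu^{-n}\qquad(x,Tx\notin B_n).\tag{8}$$
Integrating $w_n$, we obtain
$$|\Delta_n-\Delta_{n-1}|\le\mu^{-n}+4nS\operatorname{mes}B_n.\tag{9}$$

**Proposition 4.** Let $\varepsilon=\tau/C_1$ and $N_0=S^{1/\varepsilon}$. Then $\Delta_n\ge0.95S$ for all $n\ge0$. For all $N\ge N_0$,
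$$\operatorname{mes}B_N\le e^{-N^\tau},\qquad\max u_N\le N\Delta_{\lceil N^\varepsilon\rceil}+2N^{1-2\tau}.\tag{10}$$

*Proof.* Let $\Gamma=(6s+9)/\varepsilon$. We prove by strong induction on $N\ge1$ that
$$\operatorname{mes}B_N\le(N+S)^{-\Gamma},\tag{11}$$
and obtain (10) along the way. If (11) holds at scales $1,\dots,n$, then (9) and $\Delta_0=\ell_1\ge0.98S$ give
$$\Delta_n\ge0.98S-\sum_{i\ge1}\big(\mu^{-i}+4iS(i+S)^{-\Gamma}\big)\ge0.95S.$$
So the first assertion will follow as well.

For $N<N_0$, Lemma 2 gives $\operatorname{mes}B_N\le N_0e^{-bS}\le(2N_0)^{-\Gamma}$, which implies (11).

Now let $N\ge N_0$, and assume (11) at all smaller scales. Put
$$n=\lceil N^\varepsilon\rceil,\qquad a=N^{1-2\tau}.$$
Then $S\le n<N\le e^n$ and $\Delta_n\ge0.95S$.

*Step 1: $u_N$ is nearly constant outside a polynomially small set.* Write $u_N=u_n+\sum_{m=n}^{N-1}g_m$ and iterate $g_m=g_{m-1}\circ T+w_m$. This gives the exact identity
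$$u_N(x)=u_n(x)+\sum_{j=0}^{N-n-1}g_n(T^jx)+\sum_{n<i\le m<N}w_i(T^{m-i}x).$$
Let $X$ be the union of the sets $T^{-j}B_i$ with $n<i<N$ and $0\le j<N$. Then
$$\operatorname{mes}X\le N^2n^{-\Gamma}\le N^{-6s-7}.$$
Outside $X$, the last sum has modulus at most $N^2\mu^{-n}\le1$ by (8). Apply Lemma 3, at scales $n$ and $n+1$, to the first sum. For $x\notin X$ we get
$$|u_N(x)-N\Delta_n|\le nS+n\Delta_n+2(n+1)^{C_1}N^{1-4\tau}+1\le CN^{1-3\tau}\le a.$$

*Step 2: a uniform upper bound.* Let $P=e^{-N\Delta_n}P_N$, as a function of $x$. By Step 1 and (5),
$$\tfrac12e^{-a}\le|P|\le2e^a\quad\text{outside }X.$$
Put $\rho=1/(100D_N)$. Since $\operatorname{mes}X<\rho^2$, for every $x$ there is $h$ with $|h|\le\rho$ and $x+h\notin X$. Bernstein's inequality gives
$$\|(h\cdot\nabla)^jP\|_\infty\le(4\pi/100)^j\|P\|_\infty\le e^{-2j}\|P\|_\infty.\tag{12}$$
Taking $x$ to be a maximum point of $|P|$ and $j=1$, we find $\|P\|_\infty\le2e^a+e^{-2}\|P\|_\infty$. Hence $\|P\|_\infty\le3e^a$. This gives the second bound in (10).

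*Step 3: a lower bound at every regular point.* Let $R=e^{2N^\tau}$ and $k=\lceil2a\rceil$. Let $x$ be $R$-regular for $P$, and choose $h$ as in Step 2. Taylor's formula at $x$, with the remainder of order $k$ bounded by (12), gives
$$\tfrac12e^{-a}\le|P(x+h)|\le\sum_{j<k}\frac{(2\rho R)^j}{j!}|P(x)|+3e^{a-2k}\le R^k|P(x)|+\tfrac14e^{-a}.$$
Since $k\log R\le6N^{1-\tau}$, it follows that $|P(x)|\ge e^{-N}$. Therefore
$$|f_N(x)|\ge\mu^{0.95N}e^{-N}-1\ge\mu^{0.9N}.$$
So $B_N$ contains no $R$-regular point. By Lemma 1,
$$\operatorname{mes}B_N\le CD_N^4e^{-2N^\tau}\le e^{-N^\tau}\le(N+S)^{-\Gamma}.$$
This proves (10) and closes the induction. ∎

**Proof of (a).** By (9) and (10), $\Delta_n$ converges to some $\Delta\ge0.95S$. Hence $\ell_N/N\to\Delta$. By (4) and (10), uniformly in $x$,
$$u_N(x)\le\log\|M_N(x)\|\le N\Delta+o(N).$$
Integrating gives $L(E)=\Delta\ge0.95\log|\lambda|$. ∎

**Proof of (b).** Here constants may also depend on $\lambda$ and $\mathcal E$. For large $n$, uniformly on $\mathcal E$, summing (9) gives $|L-\Delta_n|\le Ce^{-n^\tau/2}$. By (3), $\Delta_n$ is Lipschitz on $\mathcal E$ with constant $e^{Cn}$. With $t=|E-E'|$, we get
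$$|L(E)-L(E')|\le Ce^{-n^\tau/2}+e^{Cn}t.$$
For small $t$, take $n=\lfloor|\log t|^{3/4}\rfloor$. For the remaining $t$, use that $L$ is bounded on $\mathcal E$. ∎

## 5. Orbits avoid the zeros of a polynomial of low degree

Fix $x\in\mathbb T^2$ and put
$$\gamma_k(\omega)=(\omega,T_\omega^kx)\in\mathbb T^p\times\mathbb T^2.$$
For a large integer $K$, divide $\mathbb T^p\times\mathbb T^2$ into a grid of closed cubes, called *cells*, of side
$$r=1/\lceil K^{9/5}\rceil.$$

**Lemma 5.** Let $Q\not\equiv0$ be a trigonometric polynomial on $\mathbb T^p\times\mathbb T^2$ of degree at most $K^{1/100}$. Let $Z$ be the union of the cells containing a zero of $Q$. Then, with $C$ absolute,
$$\operatorname{mes}\{\omega:\gamma_k(\omega)\in Z\text{ for some }K\le|k|\le5K\}\le CK^{-1/100}.$$

*Proof.* Throughout, $K\le|k|\le5K$.

*Step 1: $Z$ consists of at most $CK^{0.06}r^{-p-1}$ cells.* Let $R=1/(8r)$. By (2), $Q$ does not vanish at an $R$-regular point, since $Q\not\equiv0$. As $e^{1/2}-1<1$, it does not vanish within distance $r$ of such a point either. Thus $Z$ contains no $R$-regular point, and Lemma 1 gives $\operatorname{mes}Z\le CK^{0.06}r$. Each cell has volume $r^{p+2}$.

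*Step 2: for a given $k$ and a given cell, the $\omega$ with $\gamma_k(\omega)$ in the cell have measure at most $Cr^pK^{-2}$.* Let $l\ne0$ be an integer, and let $t$ range over an interval of length at most $1/|l|$. Requiring $lt$ to lie in a given arc of length $r$ confines $t$ to a bounded number of intervals of length at most $r/|l|$.

For the shift, apply this with $l=k$ to each coordinate of $\omega$. For the skew-shift, apply it first with $l=k$, using the second coordinate of $T_\omega^kx$. Then apply it on each resulting interval with $l=k(k-1)/2$, using the first coordinate.

*Step 3: there is a set $W$ of measure at most $CK^{-1/100}$ such that each cell meets $\gamma_k(\mathbb T^p\setminus W)$ for at most $CK^{1/8}$ values of $k$.* If $y=T_\omega^kx$, then $k\alpha=z$ in $\mathbb T^2$, where
$$\begin{aligned}
\alpha&=\omega,&z&=y-x&&\text{(shift)},\\
\alpha&=(\omega,\ x_2+y_2),&z&=(y_2-x_2,\ 2(y_1-x_1)+y_2-x_2)&&\text{(skew-shift)}.
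\end{aligned}$$
As functions of $(\omega,y)$, the vectors $\alpha$ and $z$ do not involve $k$. On a cell they vary by at most $r$ and $3r$, respectively.

Suppose $\gamma_k(\omega)$ and $\gamma_{k'}(\omega')$ lie in one cell. Then $(k'-k)\alpha=z'-z+k'(\alpha-\alpha')$, so
$$\|(k'-k)\alpha\|\le(5K+3)r\le\delta:=6K^{-4/5}.$$
It therefore suffices to show, for $\omega\notin W$ and each $k$, that
$$\mathcal R=\{h\in\mathbb Z:0<|h|\le10K,\ \|h\alpha\|\le\delta\}$$
has at most $CK^{1/8}$ elements.

For the shift, let $W$ be the set of $\omega$ for which $\mathcal R$ is nonempty. Its measure is at most $CK\delta^2\le CK^{-3/5}$, and we are done.

For the skew-shift, $\alpha=(\omega,2x_2+k\omega)$. Let $W$ be the set where at least one of the following conditions fails:

* (i) $l\|l\omega\|>K^{-1/20}$ for all $1\le l\le10K$;
* (ii) $\|q\cdot(\omega,2x_2+k\omega)\|>2\delta^2$ for all $k$ and all $q\in\mathbb Z^2$ with $0<|q|\le20K\delta$.

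In (ii), the coefficient $q_1+kq_2$ of $\omega$ is a nonzero integer, because $0<|q|<K$. Hence
$$\operatorname{mes}W\le CK^{-1/20}\log K+CK(K\delta)^2\delta^2\le CK^{-1/100}.$$

Let $\omega\notin W$, and lift $\alpha$ to $\mathbb R^2$. For $h,h'\in\mathcal R$, write
$$h\alpha=m+\xi,\qquad h'\alpha=m'+\xi',\qquad m,m'\in\mathbb Z^2,\quad|\xi|,|\xi'|\le\delta.$$
The integer vector $w=h'm-hm'=h\xi'-h'\xi$ satisfies $|w|\le20K\delta$. Moreover,
$$\det(\xi,\xi')=\det(\alpha,w)+\det(m,m'),$$
so $\|\det(\alpha,w)\|\le2\delta^2$. By (ii), applied to $q=(w_2,-w_1)$, we must have $w=0$.

Thus the fraction $m_1/h$ is the same for all $h\in\mathcal R$. Write it in lowest terms as $a/l$, with $1\le l\le10K$. Each $h\in\mathcal R$ has the form $h=jl$, and then $\xi_1=j(l\omega-a)$. By (i),
$$j^2K^{-1/20}\le j^2l\,|l\omega-a|=|h|\,|\xi_1|\le10K\delta=60K^{1/5}.$$
So $|j|\le8K^{1/8}$, which completes Step 3.

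Multiplying the three bounds, the set in the lemma has measure at most
$$\operatorname{mes}W+CK^{0.06}r^{-p-1}\cdot r^pK^{-2}\cdot K^{1/8}\le\operatorname{mes}W+CK^{-0.015}.\qquad∎$$

## 6. Localization

**Proof of (c).** Fix $\lambda$ and $x$. We may assume that $DC_\kappa$ is nonempty. All energies below lie in $|E|\le|\lambda|(1+\|v\|_\infty)$, where $\mu$ does not depend on $E$.

Let $K$ run through the large powers of $2$, with $r$ as in Section 5. Put
$$\theta=\frac1{200(3s+3+5/\varepsilon)},\qquad m=\lceil K^\theta\rceil,\qquad n=2m-1,\qquad N=\lceil n^{1/\varepsilon}\rceil.$$
For large $K$ we have $n\ge N_0$, $N\le e^n$ and $e^{-n^\tau}<r^2$.

*Step 1: removing frequencies.* For each integer interval $J$ with $\{0,1\}\subset J\subset[-2N,2N]$, let $G_J(\omega)$ be the restriction of $H_\omega(x)$ to $J$, with $v$ replaced by $v_n$. Since $P_n$ is a polynomial in $E$, we can define
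$$\begin{aligned}
Q(\omega,y)&=\prod_J\det\Big(P_n\big(\omega,y,G_J(\omega)\big)^2-\tfrac14\mu^{1.8n}I\Big)\\
&=\prod_J\ \prod_{E'\in\operatorname{spec}G_J(\omega)}\Big(P_n(\omega,y,E')^2-\tfrac14\mu^{1.8n}\Big).
\end{aligned}$$
The first formula has at most $CN^2$ determinants, each of size at most $CN$. Their entries are trigonometric polynomials of degree at most $CD_nN^2$. So $Q$ is a trigonometric polynomial of degree at most $CD_nN^5\le K^{1/100}$.

Let $\omega\in DC_\kappa$, and consider a factor in the second formula as a real function of $y$. By Proposition 4 at energy $E'$ and by (5), it is positive outside a set of measure less than $r^2$. In particular, it is positive somewhere in every square of side $r$. This has two consequences.

First, no factor vanishes identically in $y$. So $Q\not\equiv0$, and Lemma 5 applies. Second, if $(\omega,y)\notin Z$, then every factor is positive at $y$, by the intermediate value theorem on a grid square containing $y$.

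The bounds in Lemma 5 are summable over powers of $2$. By the Borel–Cantelli lemma, for almost every $\omega\in DC_\kappa$ and all sufficiently large $K$,
$$|P_n(\omega,T^kx,E')|>\tfrac12\mu^{0.9n}\quad\text{whenever }K\le|k|\le5K\text{ and }E'\in\bigcup_J\operatorname{spec}G_J(\omega).\tag{13}$$
Fix such an $\omega$.

*Step 2: approximating a generalized eigenvalue.* Let $E\in\operatorname{spec}H_\omega(x)$, and let $\psi$ solve $H_\omega(x)\psi=E\psi$ with
$$|\psi(j)|\le C_\psi(1+|j|),\qquad|\psi(0)|^2+|\psi(1)|^2=1.$$
From now on, $K$ is also large in terms of $C_\psi$.

Call a site $j$ *good* if $|f_n(T^{j-m}x,E)|\ge\frac14\mu^{0.9n}$. Cramer's rule on $[j-m+1,j+m-1]$ gives
$$f_n(T^{j-m}x)\,\psi(j)=f_{m-1}(T^jx)\,\psi(j-m)+f_{m-1}(T^{j-m}x)\,\psi(j+m).$$
Since $|f_{m-1}|\le\mu^{n/2}$, every good site satisfies
$$|\psi(j)|\le\mu^{-n/3}\max_\pm|\psi(j\pm m)|.\tag{14}$$

Proposition 4 gives $\ell_n\ge0.95nS$. By Lemma 3, the average of $u_n$ over any $N$ consecutive points of the orbit is at least $0.95nS-1$. So any $N$ consecutive sites include a good one.

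Choose good sites $j_-\in[-2N,-N]$ and $j_+\in[N,2N]$, and let $J=[j_-+1,j_+-1]$. Let $H_J$ be the restriction of $H_\omega(x)$ to $J$. Then $\|\psi|_J\|_2\ge1$, and (14) gives
$$\|(H_J-E)\psi|_J\|_2\le|\psi(j_-)|+|\psi(j_+)|\le CC_\psi N\mu^{-n/3}.$$
By (5), $\|H_J-G_J(\omega)\|\le\mu^{-3n}$. Both matrices are self-adjoint, so $G_J(\omega)$ has an eigenvalue $E'$ with
$$|E-E'|\le\mu^{-n/4}.$$

*Step 3: exponential decay.* By (3) and (5), for all $y$,
$$|f_n(y,E)-P_n(\omega,y,E')|\le2n\mu^{3n/4}\le\tfrac14\mu^{0.9n}.$$
Together with (13), this shows that every site with $K+m\le|j|\le5K-m$ is good.

Starting from any $j$ with $2K\le|j|\le4K$, we can therefore iterate (14) $\lfloor K/m\rfloor$ times. This gives
$$|\psi(j)|\le C_\psi(1+5K)\,\mu^{-(n/3)\lfloor K/m\rfloor}\le\mu^{-K/2}\le\mu^{-|j|/8}.$$
These ranges cover all large $|j|$, so $\psi$ decays exponentially.

By the Schnol–Simon theorem, spectrally almost every $E$ is therefore an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point. Every eigenfunction is bounded, so it decays exponentially by the same argument. ∎

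**Proof of (d).** Since $\sum_{q\ge1}1/(q\log^2(1+q))$ converges, we can choose $0<\kappa'\le\kappa$ with $\operatorname{mes}(\mathbb T\setminus DC_{\kappa'})<\kappa$. Increase $\lambda_0$ so that the preceding arguments apply with $\kappa'$.

The polynomial $Q$ depends continuously on $x$. Hence, for each $K$, the pairs $(\omega,x)$ excluded by Lemma 5 form a closed set. By Fubini's theorem it has measure at most $CK^{-1/100}$. The pairs excluded for infinitely many $K$ thus form a null set. The proof of (c) gives localization outside the union of this null set and $(\mathbb T\setminus DC_{\kappa'})\times\mathbb T^2$. That union has measure less than $\kappa$. ∎
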